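\documentclass[aps,prl,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exponential spin-voltaic magnetoresistance of magnetic diodes at high injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium spin polarization $\alpha_0$ and the source polarization
$\delta\alpha$ enter the known I-V characteristic of a magnetic {\it p-n}
junction through a prefactor. Reversing either one changes the forward current
by the ratio $R=(1+\alpha_0\delta\alpha)/(1-\alpha_0\delta\alpha)$, which is
close to one for weak polarizations. We show that spin can instead enter the
exponent. A magnetic diode with trap-assisted recombination on the nonmagnetic
side of the junction is solved at all forward injection levels in the
quasineutral theory. With an Ohmic contact its ideality factor becomes
$2+\Lambda/\sqrt{1+\alpha_0\delta\alpha}$, where $\Lambda$ measures the
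recombination, so the magnetoresistance ratio grows exponentially with bias.
With a contact of finite recombination velocity the ratio saturates at a value
exponentially large in the length of the magnetic region. It can therefore
exceed any given number for any nonzero $\alpha_0\delta\alpha$, whatever the
spin relaxation time of that region. For this class of diodes at high injection
we also find the best possible exponent, $(1-R^{-1/2})\,qV/2k_BT$.
\end{abstract}

\maketitle

\section{Introduction}

Electrical detection of nonequilibrium spin rests on the coupling found by
Silsbee and Johnson: spin accumulated next to a magnet produces an
emf~\cite{johnson85}. \v{Z}uti\'{c}, Fabian, and Das Sarma carried this idea
over to nondegenerate semiconductors, predicting a spin-voltaic effect and a
giant magnetoresistance in magnetic {\it p-n}
junctions~\cite{zutic02,fabian02,dassarma02}. Their theory has since been
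extended to bipolar transistors and junction arrays~\cite{fabian04a,fabian04b}
and to heterojunctions~\cite{zutic06,zutic07}; reviews are given in
Refs.~\cite{zutic04,fabian07}. Magnetoresistance has been measured in
(Ga,Mn)As/GaAs diodes~\cite{chen06}, and spin solar cell and spin photodiode
effects have been demonstrated~\cite{endres13}.

In these analytic theories the injection level is low, and spin multiplies the
injected carrier density by a factor linear in the source polarization. The
magnetoresistance of about 1000\% predicted in Ref.~\cite{dassarma02} thus
needs both the magnet and the source to be 90\% polarized. If both are 30\%
polarized, 20\% remains. Large biases have been examined
numerically~\cite{zutic02}. Larger current ratios can be obtained where one of
the two currents nearly cancels, as in a saturated magnetic
transistor~\cite{fabian04c} or a spin photovoltaic cell near open
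circuit~\cite{sun17}. We are not aware of a spin-voltaic scheme in which two
large forward currents differ by a factor that is not limited by the
polarizations.

Ordinary diodes suggest where to look. At high injection the conductivity of
the base grows together with the current. The base then takes up a voltage that
can be large and yet nearly independent of current, as shown by
Hall~\cite{hall52}, or it raises the ideality factor above two, as shown by
Stafeev~\cite{stafeev58}. This voltage is sensitive to the injection efficiency
of the emitters (for recent work see Ref.~\cite{tandoev21}). Magnetodiodes
control it by the orbital action of a magnetic field~\cite{karakushan61}, and
related orbital effects are seen in diode-assisted
magnetoresistance~\cite{wan11} and in photoconductors~\cite{korenev26}. We
borrow the amplification mechanism from this literature. Our contribution is to
put it under the control of nonequilibrium spin, to solve the resulting device,
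and to find the limit of the amplification.

We begin by recalling why the low-injection magnetoresistance is bounded. We
then formulate and integrate the transport equations at arbitrary injection.
After that we derive the spin-dependent ideality factor, Eq.~(\ref{eq:m}), the
amplified magnetoresistance, Eq.~(\ref{eq:ratio}), and the sharp bound,
Eq.~(\ref{eq:bound}), and close with the conditions under which the model
applies.

\section{Spin-voltaic magnetoresistance at low injection}

Throughout, voltages are measured in $k_BT/q$ and energies in $k_BT$, and $J$
denotes a particle current density. Let the conduction band of the $p$ region
be split by $2\zeta>0$, so that its equilibrium polarization is
$\alpha_0=\tanh\zeta$. Let a source maintain the polarization $\delta\alpha$ on
the nonmagnetic side of the junction. The central result of
Ref.~\cite{dassarma02} is
\begin{equation}\label{eq:old}
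J=J_0\left[e^V(1+\alpha_0\delta\alpha)-1\right].
\end{equation}
Subscripts $+$ and $-$ will label the parallel and antiparallel states,
$\delta\alpha=\pm|\delta\alpha|$. Once the bias is a few units above the zero
of $J_-$, the ratio $J_+/J_-$ settles at
\begin{equation}\label{eq:R}
R=\frac{1+\alpha_0|\delta\alpha|}{1-\alpha_0|\delta\alpha|}.
\end{equation}
The example $\alpha_0=|\delta\alpha|=0.9$ of Ref.~\cite{dassarma02} has
$R=9.5$. A spin-independent current in parallel only lowers the ratio.

The reason for this ceiling is that spin reversal is equivalent to a change of
the junction voltage by $\ln R$. To do better at a normal diode slope, spin
must control a much larger voltage. We will see that a parallel
spin-independent current, although harmful at low injection, makes this
possible at high injection.

\section{Bipolar transport at arbitrary injection}

Our diode is planar. It consists of a heavily doped nonmagnetic $n$ emitter, a
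thin undoped nonmagnetic spacer containing recombination centers, and a
uniformly magnetic $p$ base, $0<x<W$, with acceptor density $N>0$. As in the
analytic theory of Refs.~\cite{fabian02,dassarma02}, the statistics is
nondegenerate, holes are unpolarized, the material is neutral outside thin
space-charge layers, and the chemical potentials are constant across the
junction, which here includes the spacer. Holes do not enter the emitter. We
depart from that theory by allowing recombination in the spacer and any
injection level in the base.

The electron and hole currents are~\cite{dassarma02,zutic02}
\begin{equation}\label{eq:dd}
J_n=D_n(n\phi'+s\zeta'-n'),\qquad J_p=D_p(p\phi'+p'),
\end{equation}
where $n$, $p$, and $s$ are the electron, hole, and spin densities and $\phi$
is the electric potential. We count $J_n$ away from the emitter and $J_p$
toward it, so that $J=J_n+J_p$ is constant.

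Let $V_j$ be the part of the bias that drops across the junction, and let
$\delta\alpha$ be the polarization in the spacer. There and at the edge of the
base, the density of electrons with spin $\lambda=\pm1$ obeys
$n_\lambda p=\frac12 n_i^2e^{V_j+\lambda\zeta}(1+\lambda\,\delta\alpha)$, with
the local value of $\zeta$. In the spacer $\zeta=0$, and neutrality gives
$n=p=u$, where
\begin{equation}\label{eq:u}
u=n_ie^{V_j/2}.
\end{equation}
In the base $p=n+N$. We use subscripts 1 and 2 for values at $x=0$ and $x=W$,
and subscript 0 for equilibrium values, so that $n_0p_0=n_i^2\cosh\zeta$.
Summing over $\lambda$ gives the generalized Shockley condition of
Ref.~\cite{fabian02},
\begin{equation}\label{eq:g}
n_1(n_1+N)=g^2u^2,\qquad g^2=(1+\alpha_0\delta\alpha)\cosh\zeta .
\end{equation}
Note that $g_+/g_-=\sqrt R$.

Midgap traps with lifetime $\tau_0$ recombine carriers in the spacer at the
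rate $(u^2-n_i^2)/[2\tau_0(u+n_i)]$, regardless of spin. The necessary holes
come from the base. For a spacer of thickness $d$ this gives the first of the
boundary conditions
\begin{equation}\label{eq:bc}
J_p(0)=S(u-n_i),\qquad J_n(W)=S_c(n_2-n_0),
\end{equation}
with $S=d/2\tau_0$. It has the familiar $e^{V_j/2}$ form of the
Sah-Noyce-Shockley current~\cite{sah57}. The second condition describes a back
contact with recombination velocity $S_c$. An Ohmic contact is the case
$S_c=\infty$, $n_2=n_0$.

The applied bias is $V_j$ plus the drop of the hole chemical potential across
the base,
\begin{equation}\label{eq:V}
V=2\ln\frac{u}{n_i}+U,\qquad U=\int_0^W\frac{J_p}{D_p\,p}\,dx .
\end{equation}
Because $\zeta'=0$ in the base and recombination is spin independent, $s$ drops
out of the charge equations. Spin acts only through the number $g$. At given
$\delta\alpha$, all the I-V characteristics below are therefore independent of
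the spin relaxation time $T_1$ of the base.

Consider first a base short enough for bulk recombination to be negligible; we
restore it later. Then $a=J_n/D_n$ and $b=J_p/D_p=S(u-n_i)/D_p$ are constants,
and Eqs.~(\ref{eq:dd}) become
\begin{equation}\label{eq:ode}
n'=-\frac{ap-bn}{n+p},\qquad \phi'=\frac{a+b}{n+p}.
\end{equation}
These can be integrated as in Planck's theory of liquid
junctions~\cite{planck90}. One has $b-a=2n'+N\phi'$, and the combination
$Q=ap-bn$ satisfies $(a+b)Q'=-(a-b)Q\phi'$. With $\Phi=\phi(W)-\phi(0)$,
\begin{equation}\label{eq:planck}
(a-b)W=2(n_1-n_2)-N\Phi,\qquad
\Phi=\frac{a+b}{a-b}\ln\frac{ap_1-bn_1}{ap_2-bn_2}.
\end{equation}
Here $a\ne b$ and $Q\ne0$; the exceptional cases are obtained as limits. Since
$b/p=\phi'+p'/p$,
\begin{equation}\label{eq:param}
V=2\ln\frac{u}{n_i}+\Phi-\ln\frac{p_1}{p_2},\qquad J=D_na+D_pb .
\end{equation}

Equations (\ref{eq:g}), (\ref{eq:bc}), (\ref{eq:planck}), and (\ref{eq:param})
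give the forward characteristic, with $u$ as the parameter. Each $u>n_i$ with
$n_1>n_0$ corresponds to exactly one solution. To see this, integrate the first
of Eqs.~(\ref{eq:ode}) starting from $n_1$. The end value $n_2$ decreases
continuously with $a$. It exceeds $n_1$ for $a\le0$, and it reaches zero at a
finite $a$ because $n'\le(b-a)/2$ for $a>0$. It therefore meets the contact
condition $n_2=n_0+aD_n/S_c$ exactly once. Moreover, $p\ge N$ implies
$U\le SWu/(D_pN)$, so $V\to\infty$ forces $u\to\infty$. The large-$u$ limits
derived below thus describe every steady state at large bias.

For $n_1\ll N$ and $U\ll1$, Eq.~(\ref{eq:ode}) reduces to $n'=-a$, and
\begin{equation}
J=\frac{D_nn_0}{W+D_n/S_c}\left[e^V(1+\alpha_0\delta\alpha)-1\right]
+Sn_i\left(e^{V/2}-1\right).
\end{equation}
This is Eq.~(\ref{eq:old}) with the spacer current added.

\section{Magnetic diodes with a spin-controlled base voltage}

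At high injection the hole current $Su$ is fixed by the density on the
nonmagnetic side. These holes must cross a base whose density at the junction
is $gu$. Their voltage drop involves the ratio of the two, from which $u$
cancels but $g$ does not. The relevant parameter is
\begin{equation}\label{eq:kappa}
\kappa=\frac{SW}{gD_p}=\frac{\Lambda}{\sqrt{1+\alpha_0\delta\alpha}},
\qquad \Lambda=\frac{SW}{D_p\sqrt{\cosh\zeta}} .
\end{equation}
It is essential that the traps see the nonmagnetic density. A hole current
proportional to $n_1$ would make $\kappa$ independent of spin.

Introduce $\nu=n/n_1$, $\xi=x/W$, $\epsilon=N/n_1$, $A=aW/n_1$, and
$B=bW/n_1$. For a fixed device Eqs.~(\ref{eq:g}) and (\ref{eq:bc}) give
$gu=n_1[1+O(\epsilon)]$ and $B=\kappa+O(\epsilon)$, while Eq.~(\ref{eq:ode})
reads
\begin{equation}\label{eq:scaled}
\frac{d\nu}{d\xi}=-\frac{(A-B)\nu+A\epsilon}{2\nu+\epsilon},\qquad \nu(0)=1 .
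\end{equation}

\subsection{Diode with an Ohmic contact}

Put $n_2=n_0$ and $C=A-B$. Separating variables in Eq.~(\ref{eq:scaled}),
\begin{equation}
1=\int_{n_0/n_1}^1\frac{(2\nu+\epsilon)\,d\nu}{C\nu+(C+B)\epsilon}.
\end{equation}
The right side decreases with $C$. For any fixed $C>0$ its integrand is
bounded, and the integral tends to $2/C$ as $\epsilon\to0$. Hence $C\to2$ and
$A\to2+\kappa$. The argument of the logarithm in Eq.~(\ref{eq:planck}) is then
\begin{equation}
\frac{Cn_1+AN}{Cn_0+AN}=\frac{n_1}{n_*}[1+o(1)],\qquad
n_*=n_0+\left(1+\frac\kappa2\right)N .
\end{equation}
Thus $\Phi=O(|\ln\epsilon|)$, and the first of Eqs.~(\ref{eq:planck}) improves
the estimate of $C$ to $C=2+O(\epsilon|\ln\epsilon|)$. The coefficient of the
logarithm is $1+2B/C=1+\kappa+O(\epsilon|\ln\epsilon|)$, so that
$\Phi=(1+\kappa)\ln(n_1/n_*)+o(1)$. Equation (\ref{eq:param}) now gives
\begin{equation}
V=V_*+(2+\kappa)\ln\frac{n_1}{n_*}+o(1),\qquad
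J=J_*\frac{n_1}{n_*}[1+o(1)],
\end{equation}
where $V_*=\ln[n_*p_0/(gn_i)^2]$ and $J_*=n_*[2D_n+(D_n+D_p)\kappa]/W$.
Eliminating $n_1$, we obtain the high-bias counterpart of Eq.~(\ref{eq:old}),
\begin{equation}\label{eq:m}
J=J_*\exp\left(\frac{V-V_*}{m}\right)[1+o(1)],\qquad
m=2+\frac{\Lambda}{\sqrt{1+\alpha_0\delta\alpha}} .
\end{equation}

Spin now determines the slope of $\ln J$ against $V$. The two characteristics
of one and the same diode move apart without limit,
\begin{equation}\label{eq:Gamma}
\ln\frac{J_+}{J_-}=\Gamma V+{\rm const}+o(1),\qquad
\Gamma=\frac1{m_+}-\frac1{m_-}
=\frac{\Lambda(h_+-h_-)}{(2h_++\Lambda)(2h_-+\Lambda)},
\end{equation}
where $h_\pm=\sqrt{1\pm\alpha_0|\delta\alpha|}$. The rate $\Gamma$ is positive
for every $\Lambda>0$ and every nonzero $\alpha_0\delta\alpha$, so no tuning is
involved. It is largest at $\Lambda=2\sqrt{h_+h_-}$, where
\begin{equation}
\Gamma=\frac12\,\frac{R^{1/4}-1}{R^{1/4}+1}.
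\end{equation}
For $\alpha_0=|\delta\alpha|=0.9$ the optimal ideality factors are $m_+=3.1$
and $m_-=5.5$. The ratio gains a decade for every 0.43~V at room temperature.
Without spacer recombination, $m_\pm=2$ and $J_+/J_-\to g_+/g_-=\sqrt R$. High
injection alone thus reduces the magnetoresistance.

\subsection{Diode with a recombining contact}

For finite $S_c$ let $\kappa_c=S_cW/D_n$. The contact condition is
$A=\kappa_c[\nu(1)-n_0/n_1]$. At $1/n_1=0$ the solution of
Eq.~(\ref{eq:scaled}) is a straight line,
\begin{equation}\label{eq:rho}
\nu=1-\xi+\rho\,\xi,\qquad A=\kappa_c\rho,\qquad
\rho=\frac{2+\kappa}{2+\kappa_c}.
\end{equation}
This profile is strictly positive, so Eq.~(\ref{eq:scaled}) is regular near it.
Also, the derivative of $A-\kappa_c\nu(1)$ with respect to $A$ is
$1+\kappa_c/2\neq0$. By the implicit function theorem the solution depends
smoothly on $1/n_1$, and the corrections to Eq.~(\ref{eq:rho}) are
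$O(\epsilon)$. The base voltage $U=\int_0^1B\,d\xi/(\nu+\epsilon)$ tends to
\begin{equation}\label{eq:U}
U(\kappa)=\int_0^1\frac{d\xi}{\dfrac{1-\xi}{\kappa}
+\xi\,\dfrac{1+2/\kappa}{2+\kappa_c}}
=\frac{\kappa(2+\kappa_c)}{\kappa_c-\kappa}\ln\frac{2+\kappa_c}{2+\kappa}.
\end{equation}
The total current tends to $Su+S_cn_2=(S+g\rho S_c)u$, and
Eq.~(\ref{eq:V}) gives
\begin{equation}\label{eq:robin}
J=n_i(S+g\rho S_c)\exp\left(\frac{V-U(\kappa)}{2}\right)[1+O(\epsilon)].
\end{equation}
At large bias both states have single-valued characteristics with ideality
factor two. Their ratio tends to
\begin{equation}\label{eq:ratio}
\frac{J_+}{J_-}=\frac{S+g_+\rho_+S_c}{S+g_-\rho_-S_c}\,
\exp\left(\frac{U_--U_+}{2}\right),\qquad U_\pm=U(\Lambda/h_\pm).
\end{equation}

The prefactor exceeds one, because $g\rho=(2g+SW/D_p)/(2+\kappa_c)$ increases
with $g$. The exponent is positive, because the integral in Eq.~(\ref{eq:U})
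increases with $\kappa$. When the base is lengthened at fixed $S$ and $S_c$,
\begin{equation}\label{eq:long}
\frac{U}{W}\to\int_0^1\frac{d\xi}{(1-\xi)\,gD_p/S+\xi\,D_n/S_c},
\end{equation}
which is strictly decreasing in $g$. Hence $U_--U_+$ grows in proportion to
$W$, and the magnetoresistance ratio grows exponentially with $W$, however
small $\alpha_0\delta\alpha$ may be.

At a fixed current, spin reversal changes the voltage by more than $U_--U_+$,
as against $\ln R$ in Eq.~(\ref{eq:old}). The energy for this signal is
supplied by the battery; the open-circuit spin emf is not amplified.

Two examples follow by substitution in Eq.~(\ref{eq:U}). For
$\alpha_0=|\delta\alpha|=0.9$, $\Lambda=5$, and $\kappa_c=100$, we find
$U_+=11.3$ and $U_-=26.8$. The ratio then exceeds 2000, whereas $R=9.5$. For
$\alpha_0=|\delta\alpha|=0.3$, $\Lambda=50$, and $\kappa_c=500$, we find
$U_+=122.8$ and $U_-=130.6$. The ratio exceeds 50, whereas $R=1.2$.

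\subsection{Bulk recombination and the optimal exponent}

We now allow any lifetime profile $0<\tau(x)\le\infty$ in the base and any
$0<S_c<\infty$. We work in the high-injection limit, in which $N$, $n_0$, and
$n_i$ are negligible beside $n=p$ and the recombination rate is $n/\tau$.
Define $D_a=2D_nD_p/(D_n+D_p)$, $\theta=D_p/(D_n+D_p)$, and $\sigma=S/g$.
Equations (\ref{eq:dd}), (\ref{eq:g}), and (\ref{eq:bc}) give
$J_p=\theta J+D_an'$ and
\begin{equation}\label{eq:linear}
D_an''=\frac n\tau,\qquad
\left[\sigma n-D_an'\right]_{x=0}=\theta J,\qquad
\left[S_cn+D_an'\right]_{x=W}=(1-\theta)J .
\end{equation}
By the maximum principle this problem has a unique solution, and $n>0$ for
$J>0$. Both $n$ and $J_p$ are proportional to $J$, so $U$ does not depend on
the current.

Set $J=1$. Let $(\bar n,\bar J_p)$ be the solution for $\sigma=0$, and let
$(\tilde n,\tilde J_p)$ be the solution with the first boundary condition
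replaced by $\tilde n(0)=0$. Both densities are positive for $x>0$. We have
$\bar J_p(0)=0$ and $\bar J_p'=\bar n/\tau$, so $\bar J_p\ge0$.

The difference $w=\bar n-\tilde n$ obeys $D_aw''=w/\tau$ with $D_aw'=-S_cw$ at
$x=W$. Integrating back from $W$ shows that $w$ and $-w'$ keep one common sign.
This sign is positive, since $w(0)>0$. Therefore $\bar n>\tilde n$ and
$\tilde J_p>\bar J_p$ everywhere.

Put $z=\bar n(0)/\tilde J_p(0)>0$. The average of the two solutions with
weights $1$ and $\sigma z$ satisfies $J_p(0)=\sigma n(0)$, so it solves
Eqs.~(\ref{eq:linear}). Using $n(0)=gu$, we get
\begin{equation}\label{eq:mobius}
U=\frac1{D_p}\int_0^W
\frac{\bar J_p+\sigma z\tilde J_p}{\bar n+\sigma z\tilde n}\,dx,\qquad
\frac Ju=\frac{g+Sz}{\bar n(0)} .
\end{equation}
The integrand increases with $\sigma$, because
$\tilde J_p\bar n>\bar J_p\tilde n$. On going from $\sigma_+$ to
$\sigma_-=\sqrt R\,\sigma_+$, its numerator grows by at most the factor
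$\sqrt R$, while its denominator also grows. Thus
\begin{equation}
U_+<U_-<\sqrt R\,U_+ .
\end{equation}
The ratio of the prefactors $J/u$ lies between 1 and $\sqrt R$. Since
$u=n_ie^{(V-U)/2}$ and $U_-<V$, every such diode obeys
\begin{equation}\label{eq:bound}
0<\ln\frac{J_+}{J_-}<\frac12\left(1-\frac1{\sqrt R}\right)V+\frac12\ln R .
\end{equation}

The coefficient of $V$ cannot be lowered. Take $\tau=\infty$ and let
$W\to\infty$ at the bias $V=U_-+V_j$, with the antiparallel junction voltage
$V_j$ fixed or growing only as $\ln W$. Then $U_-/V\to1$. The integral in
Eq.~(\ref{eq:long}) equals $\ln(gD_pS_c/SD_n)/(gD_p/S-D_n/S_c)$, so the
limiting value of $U_+/U_-$ approaches $g_-/g_+=R^{-1/2}$ as $S_c/S\to\infty$.
By Eq.~(\ref{eq:ratio}), $V^{-1}\ln(J_+/J_-)$ then comes arbitrarily close to
$(1-R^{-1/2})/2$.

For $\alpha_0=|\delta\alpha|=0.9$ this optimum is a decade per 0.18~V at room
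temperature. For weak polarizations it is
$\ln(J_+/J_-)\approx\alpha_0|\delta\alpha|V/2$, to be compared with
$\ln R\approx2\alpha_0|\delta\alpha|$.

A finite lifetime does not restore a ceiling. For uniform $\tau$ and
$W\gg L=\sqrt{D_a\tau}$, Eqs.~(\ref{eq:linear}) give
$n\simeq c_1e^{-x/L}+c_2e^{-(W-x)/L}$, where $c_1=\theta J/(\sigma+D_a/L)$ and
$c_2=(1-\theta)J/(S_c+D_a/L)$. Now
$U=(\theta J/D_p)\int dx/n+(D_a/D_p)\ln(n_2/n_1)$. The second term stays
bounded, and the first gives
\begin{equation}
U\simeq\frac{\pi L}{2\sqrt{D_nD_p}}
\left[\left(\frac Sg+\frac{D_a}L\right)
\left(S_c+\frac{D_a}L\right)\right]^{1/2}e^{W/2L}.
\end{equation}
Hence $U_--U_+$ again diverges with $W$.

\subsection{Range of validity}

The results above follow from the stated model. What follows are
order-of-magnitude conditions for a real diode to obey that model.

The spacer should be thicker than its Debye length and thinner than
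$D_{n,p}/S$. At low bias it is depleted, and $S$ is then only an effective
parameter; this does not affect the high-injection results. The emitter must
remain at low injection, $n_1\ll N_d$, where $N_d$ is its donor density.

The base must be at high injection. Since $2n+N\phi$ is linear in $x$, the
density in a short base deviates from a straight line by at most $N\Phi/2$. The
exponent in Eq.~(\ref{eq:ratio}) is therefore accurate when $n\gg NU^2$. For
moderate $\rho$, space charge acts as an additional doping of order
$\varepsilon k_BTU/(qW)^2$, where $\varepsilon$ is the permittivity, and loses
importance as the current grows. Both conditions require only $V_j\sim\ln W$,
as assumed above.

The Ohmic limit is more restrictive. Neutrality at the contact needs $n_1/N$ to
be small compared with $W/m\lambda_D$, where $\lambda_D$ is the Debye length at
density $N$. A real contact also has a finite $S_c$, so the growth in
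Eq.~(\ref{eq:Gamma}) eventually levels off at the value (\ref{eq:ratio}). At
the largest currents, radiative and Auger recombination, degeneracy, series
resistance, and heating intervene. The ratio attainable in practice is thus set
by the width of the high-injection window, which must contain both states.

Finally, like Ref.~\cite{dassarma02}, we have taken $\delta\alpha$ at the
junction as given. It equals the polarization of the emitter if the spacer is
thin compared with the spin diffusion lengths and the source can replace the
spin drawn by the base. Such a stiff source is not indispensable, as the
following case shows. Suppose that the emitter delivers a current of fixed
polarization $P$, that spin relaxation and bulk recombination are negligible,
and that the contact absorbs both spins alike. The polarization of the base is
then uniform, and the balance of spin currents reads
\begin{equation}
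P=\gamma\,\frac{\alpha_0+\delta\alpha}{1+\alpha_0\delta\alpha}
+(1-\gamma)\,\delta\alpha,\qquad
\gamma=\frac{J_n}{J}=\frac{g\rho S_c}{S+g\rho S_c}.
\end{equation}
The bias does not appear here. As $W\to\infty$, $\gamma\to D_n/(D_n+D_p)$, and
the right side becomes a strictly increasing function of $\delta\alpha$ running
from $-1$ to $1$. The choices $\pm P$ thus give two distinct limiting values of
$g$. By Eq.~(\ref{eq:long}) the magnetoresistance is still exponential in $W$.

\section{Conclusions}

The ratio $(1+\alpha_0\delta\alpha)/(1-\alpha_0\delta\alpha)$ is not a
fundamental limit on the magnetoresistance of a magnetic diode. When carriers
recombine on the nonmagnetic side of the junction, nonequilibrium spin sets the
conductivity of the base relative to the hole current crossing it. At high
injection spin therefore controls a voltage that can be many times $k_BT/q$. We
have solved such a diode from the regime of Eq.~(\ref{eq:old}) up to high
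injection. With an Ohmic contact the ideality factor depends on spin, and with
a recombining contact the magnetoresistance is exponential in the base length.
The best exponent for these diodes at high injection is
$(1-R^{-1/2})\,qV/2k_BT$ in ordinary units. Bias can thus compensate for weak
polarization, which should be useful for detecting spin with weakly magnetic
semiconductors. A direct test would be the change in the slope of $\ln J$
against $V$ upon reversing the source spin.

\end{document}
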